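\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\e}{\mathrm{e}}
\let\Re\relax
\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Counting Ordinary Lines in the Complex Plane]{Counting Ordinary Lines for Concurrent Lines and Algebraic Curves in the Complex Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cohen proved that a non-collinear set on $m$ concurrent lines in the complex plane has an ordinary line once one of the lines carries $K>m-2$ points besides the common point. We prove a sharp inequality for the numbers of ordinary lines through these $K$ points. It has Cohen's theorem as a limiting case, and it yields $\Omega(K^2/m)$ ordinary lines when $K\ge 2m$ and at least $K/m$ points lie off that line. We then remove concurrency. If a set of $n$ points has $o(n^2)$ ordinary lines, and a fixed proportion greater than one half of it lies on a curve of bounded degree, then it is within $o(n)$ points of a collinear set or of a coset on a cubic. Under the same curve hypothesis, a large non-collinear set is a Fermat configuration or has at least $(n-1)/3$ ordinary lines, and this is sharp.
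\end{abstract}

\maketitle

\section{Introduction}

A line is \textit{ordinary} for a finite set $S$ if it contains exactly two points of $S$. In the real plane, every non-collinear set has an ordinary line by the Sylvester-Gallai theorem. Green and Tao \cite{GT} showed that a large one, with $n$ points, has at least $n/2$, and that a set with $O(n)$ ordinary lines lies mostly on a cubic curve.

In $\CP^2$ there are non-collinear sets without ordinary lines, called \textit{Sylvester-Gallai configurations}. The only known infinite family consists of the \textit{Fermat configurations}, the projective images of
\begin{equation}\label{eq:fermat}
\{[0:1:-\zeta],\ [-\zeta:0:1],\ [1:-\zeta:0]\ :\ \zeta^h=1\},\qquad h\ge3 .
\end{equation}
Each has $3h$ points on the sides of a triangle. A folklore conjecture says that there are no other large examples.

Ordinary lines are fairly well understood for sets that span $\CC^3$. Kelly \cite{K} deduced their existence from Hirzebruch's inequality \cite{H}, and Kroeker and Lund \cite{KL} recently found quadratically many when at most a fixed proportion of the set is coplanar. In the plane one needs a hypothesis that excludes \eqref{eq:fermat}. Kelly and Nwankpa \cite{KN} treated sets on three concurrent lines, and Cohen proved the following two theorems.

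\begin{theorem}[Cohen \cite{C1}]\label{thm:cohen1}
A finite non-collinear set covered by $m$ lines through a point $p$ has an ordinary line, provided that one of these lines contains at least $m-1$ points of the set other than $p$.
\end{theorem}

\begin{theorem}[Cohen \cite{C2}]\label{thm:cohen2}
For every $d$ there is an $\varepsilon(d)>0$ such that a sufficiently large Sylvester-Gallai configuration of $n$ points, with at least $(1-\varepsilon(d))n$ of them on a curve of degree at most $d$, is a Fermat configuration.
\end{theorem}

In this paper we strengthen both theorems by counting the ordinary lines. Let $S\subset\CP^2$ be a finite set covered by $m\ge2$ distinct lines $\ell_1,\dots,\ell_{m-1},\ell$ through a point $p$. Put
\[
D=(S\cap\ell)\setminus\{p\},\quad K=|D|,\quad n_a=|(S\cap\ell_a)\setminus\{p\}|,\quad N=\sum_a n_a ,
\]
and assume $N\ge1$. For $z\in D$, let $t(z)$ be the number of ordinary lines through $z$ other than $\ell$, so that $0\le t(z)\le N$. Our main theorem is an inequality for these numbers.

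\begin{theorem}\label{thm:main}
For every $0<q<1$,
\begin{equation}\label{eq:main}
\sum_{z\in D}q^{t(z)/2}\bigl(1-q^{N-t(z)}\bigr)\le\frac{1+q}{1-q}\Bigl(\sum_{a=1}^{m-1}(1-q^{n_a})-(1-q^N)\Bigr).
\end{equation}
In particular, the left side is at most $(m-2)(1-q^N)\frac{1+q}{1-q}$.
\end{theorem}

As $q\to0$, this says that at most $m-2$ points of $D$ have $t(z)=0$, which gives Theorem \ref{thm:cohen1}. Values of $q$ near $1$ give many ordinary lines.

\begin{corollary}\label{cor:count}
Let $N\ge2$ and $t=\sum_{z\in D}t(z)$.
\begin{enumerate}[label=(\alph*)]
\item $t\ge 2(K-m+2)$.
\item If $m\ge3$, then $\displaystyle t\ge KN\,\frac{K-\e(m-2)}{K+\e(m-2)N}$, where $\e=2.718\ldots$
\item If $m\ge3$ and $K>m-2$, then $\displaystyle t\ge\frac{K-m+2}{8}\,\min\Bigl(\frac K{m-2},\,N\Bigr)$.
\end{enumerate}
\end{corollary}

The examples in \S\ref{sec:examples} show that the factor $(m-2)\frac{1+q}{1-q}$ in Theorem \ref{thm:main} is optimal for every $m$ and every $q$. They also show that (a) is exact for $m-2\le K\le3(m-2)$. As $N$ and $K/m$ grow, with $N$ much the larger, (b) gives about $K^2/(\e(m-2))$, while the examples have about $K^2/(2(m-2))$. For fixed $m$ and $K,N$ of order $n$, we obtain order $n^2$ ordinary lines. In the real plane, a bound of that order was proved in \cite[\S6]{GT} by a convexity argument of Betts.

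Next we drop the assumption of concurrency. Let $X$ be a reduced cubic, and list its components as $W_1,W_2,W_3$, repeating each as many times as its degree. Put $W_i^*=W_i\setminus\Sing X$. The classical group law (see \cite[\S3]{C2}) provides a group $G\in\{\CC/\Lambda,\CC^\times,\CC\}$, written additively, and a map $\rho:X\setminus\Sing X\to G$ that is biholomorphic on each $W_i^*$. Points $p_i\in W_i^*$ form the intersection of $X$ with a line, counted with multiplicity, exactly when $\rho(p_1)+\rho(p_2)+\rho(p_3)=0$. We call $F\subset X\setminus\Sing X$ a \textit{cubic coset} if
\[
\rho(F\cap W_i^*)=x_i+H\quad(i=1,2,3),\qquad x_1+x_2+x_3\in H,
\]
for a finite subgroup $H\le G$. A cubic coset has $O(|F|)$ ordinary lines.

\begin{theorem}\label{thm:structure}
For all $d\ge1$ and $\eta>0$ there is an $\varepsilon>0$ with the following property. Let $S\subset\CP^2$ have $n\ge1/\varepsilon$ points, at least $(\frac12+\eta)n$ of which lie on a curve of degree at most $d$. If $S$ has at most $\varepsilon n^2$ ordinary lines, then $|S\triangle F|\le\eta n$ for some $F$ that is collinear or a cubic coset.
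\end{theorem}

The curve may be reducible. From this we deduce a complex form of the Dirac-Motzkin bound.

\begin{theorem}\label{thm:dirac}
Let $d\ge1$ and $\eta>0$, and let $n$ be sufficiently large in terms of them. Let $S\subset\CP^2$ be a non-collinear set of $n$ points, at least $(\frac12+\eta)n$ of which lie on a curve of degree at most $d$. Then one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $S$ is a Fermat configuration.
\item $S$ is obtained from a Fermat configuration by deleting one point or by adding one vertex of its triangle, and has exactly $\lfloor(n+1)/3\rfloor$ ordinary lines.
\item $S$ has at least $(\frac12-\eta)n$ ordinary lines.
\end{enumerate}
\end{theorem}

Thus the proportion $1-\varepsilon(d)$ in Theorem \ref{thm:cohen2} can be replaced by any constant above $1/2$, for every degree. Cosets on a conic and a line have $n/2$ ordinary lines, so the coefficient $\frac12$ in (iii) is optimal.

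The proof of Theorem \ref{thm:main} applies the acyclicity argument of \cite{C1} to a random subset, in the manner of Clarkson and Shor \cite{CS}. For Theorem \ref{thm:structure}, the passage from several curves to one cubic follows the plan of \cite{GT,C2}, with two new ingredients. The first is Theorem \ref{thm:main}, which can handle an unbounded number of concurrent lines. The second is Lemma \ref{lem:rich}, which forces the third points of many collinear triples onto a curve when only the first two are known to lie on curves. Its proof uses the composition idea of Elekes and Szab\'o \cite{ES}, and for two lines it is a form of Elekes's theorem on rich lines \cite{E}.

We end the introduction with a consequence that mentions neither concurrent lines nor curves.

\begin{corollary}\label{cor:third}
If a set of $n$ points in $\CP^2$ has exactly $k\le n-2$ points on some line, then it has at least $3k-n$ ordinary lines.
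\end{corollary}

\begin{proof}
We may assume $k\ge1$. Let $\ell$ be the line, let $p$ be a point of the set on $\ell$, and let $t_0$ be the number of ordinary lines through $p$ other than $\ell$. The $N=n-k$ points off $\ell$ lie on $m-1\le(N+t_0)/2$ lines through $p$. By Corollary \ref{cor:count}(a) with $K=k-1$, there are at least $t_0+2(k-m+1)\ge2k-N$ ordinary lines.
\end{proof}

Equality holds for the Fermat configurations, and for a regular $k$-gon together with the $k$ points at infinity of its chords.

\section{Proof of the main theorem}

\subsection{Simplest case: the extreme points}

The following lemma is the heart of \cite{C1}, although it is not stated there in this form. The idea of applying Green's identity to a convex function is Cohen's; we give a short version of his argument.

\begin{lemma}\label{lem:ties}
Let $f_a(k)=x_a+ky_a$, for $1\le a\le s$, be complex affine functions with distinct slopes $y_a$. Call $k\in\CC$ a \emph{tie} if at least two indices maximize $\Re f_a(k)$, and all maximizing indices give the same value $f_a(k)$. Then there are at most $s-1$ ties.
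\end{lemma}

\begin{proof}
Put $h=\max_a\Re f_a$ and $P_a=\{k:\Re f_a(k)=h(k)\}$. The sets $P_a$ are convex. Since $\Re(f_a-f_b)$ is not constant for $a\neq b$, an interior point of $P_a$ lies in no other $P_b$.

Let $k$ be a tie and let $I$ be its set of maximizing indices. Choose $a,b\in I$ so that $y_a,y_b$ are two vertices of the convex hull of $\{y_c:c\in I\}$, and join $a$ to $b$ by an edge. For small $w$ we have $h(k+w)=h(k)+\max_{c\in I}\Re(wy_c)$, so $P_a$ and $P_b$ have interior points. The equation $f_a=f_b$ has one solution, so different ties give different edges. It suffices to show that the resulting graph has no cycle.

Suppose that $1,2,\dots,r$ is a cycle, with indices read modulo $r$, and let $k_a$ be the tie belonging to the edge $\{a,a+1\}$. Choose an interior point $w_a$ of $P_a$, and let $\gamma_a$ be the broken line from $k_{a-1}$ through $w_a$ to $k_a$. Its endpoints are distinct boundary points of $P_a$, and the rest of it lies in the interior of $P_a$. Hence the $\gamma_a$ form a simple closed polygon $\gamma$, bounding a domain $\Omega$. Since $f_a(k_a)=f_{a+1}(k_a)$,
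\[
\sum_a\int_{\gamma_a}y_a\,dk=\sum_a\bigl(f_a(k_a)-f_a(k_{a-1})\bigr)=0 .
\]
Write $k=u+iv$. In the interior of $P_a$ we have $\Im(y_a\,dk)=h_u\,dv-h_v\,du$. So the flux of $\nabla h$ through $\gamma$ is zero.

Let $h_\epsilon$ be a mollification of $h$. Its gradient is uniformly bounded and converges to $\nabla h$ on $\gamma$, except at the points $k_a$. Green's identity therefore gives $\int_\Omega\Delta h_\epsilon\to0$. As $h$ is convex, $\Delta h$ is a nonnegative measure, and we conclude that it vanishes on $\Omega$. Thus $h$ is harmonic, hence real analytic, on the connected set $\Omega$. But $\Omega$ meets the interiors of both $P_1$ and $P_2$, where $h$ equals two different affine functions. This is a contradiction.
\end{proof}

Now return to the setting of Theorem \ref{thm:main}. Choose coordinates in which $\ell$ is the line at infinity and $p=[1:0:0]$. Then $T=S\setminus\ell$ is a set of $N$ points of $\CC^2$, and $\ell_a$ is a line $y=y_a$. The other lines through a point $z=[k:-1:0]$ of $D$ are the level sets of $x+ky$. They partition $T$ into \textit{blocks}, and $t(z)$ is the number of blocks of size one.

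The map $(x,y)\mapsto(\e^{i\theta}x,y)$ multiplies $k$, and all the values $x+ky$, by $\e^{i\theta}$. After applying it with a generic $\theta$, we may assume that for every $z\in D$ the blocks have distinct values of $\Re(x+ky)$. We order the blocks so that these values decrease. For $R\subset T$, we say that $z$ is \textit{$R$-tied} if the first block that meets $R$ contains at least two points of $R$. No point is $\emptyset$-tied.

\begin{lemma}\label{lem:subset}
If $R\subset T$ meets exactly $s\ge1$ of the lines $\ell_a$, then at most $s-1$ points of $D$ are $R$-tied. The same holds if all the orders are reversed.
\end{lemma}

\begin{proof}
On each of the $s$ lines, choose a point $(x_a,y_a)\in R$ with the largest $\Re x$. Let $z=[k:-1:0]$ be $R$-tied. The maximizers of $\Re(x+ky)$ on $R$ are exactly the points of $R$ in the first block that meets $R$. A block has at most one point on each $\ell_a$, so all these maximizers are chosen points. Hence $k$ is a tie for the functions $x_a+ky_a$, and Lemma \ref{lem:ties} applies. Replacing $\theta$ by $\theta+\pi$ reverses the orders.
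\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}(a)]
Take $R=T$. The first block has size one for at least $K-(m-2)$ points of $D$, and the same is true of the last block. Since $N\ge2$, a block of size one cannot be both first and last.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection*{The random subset}
Form $R$ by keeping each point of $T$ independently with probability $1-q$. The line $\ell_a$ meets $R$ with probability $1-q^{n_a}$, and $R$ is nonempty with probability $1-q^N$. Let $P^+(z)$ be the probability that $z$ is $R$-tied, and let $P^-(z)$ be the corresponding probability for the reversed order. Taking expectations in Lemma \ref{lem:subset}, we get
\begin{equation}\label{eq:upper}
\sum_{z\in D}\frac{P^+(z)+P^-(z)}2\le\sum_a(1-q^{n_a})-(1-q^N).
\end{equation}

\subsubsection*{The probability of a tie}
Fix $z$ and write $\tau=t(z)$. Number the points of $T$ as $0,\dots,N-1$, following the order of the blocks. Let $J$ be the set of numbers that belong to blocks of size at least two, so $|J|=N-\tau$.

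A block $B=\{i,\dots,i+\mu-1\}$ is the first to meet $R$ with probability
\[
q^i-q^{i+\mu}=(1-q)\sum_{j\in B}q^j .
\]
Conditional on this event, the probability that $|B\cap R|=1$ is
\[
\frac{\mu(1-q)q^{\mu-1}}{1-q^\mu}=\frac{\mu}{1+q^{-1}+\dots+q^{-(\mu-1)}} ,
\]
which decreases with $\mu$ and equals $2q/(1+q)$ for $\mu=2$. So if $\mu\ge2$, the conditional probability that $|B\cap R|\ge2$ is at least $(1-q)/(1+q)$. Summing over blocks, and doing the same for the reversed order, gives
\[
P^+(z)+P^-(z)\ge\frac{1-q}{1+q}\cdot(1-q)\sum_{j\in J}\bigl(q^j+q^{N-1-j}\bigr).
\]
The summand increases with the distance from $j$ to $(N-1)/2$. The sum is therefore smallest for $J=\{\lfloor\tau/2\rfloor,\dots,N-1-\lceil\tau/2\rceil\}$, and so
\[
(1-q)\sum_{j\in J}\bigl(q^j+q^{N-1-j}\bigr)\ge\bigl(q^{\lfloor\tau/2\rfloor}+q^{\lceil\tau/2\rceil}\bigr)(1-q^{N-\tau})\ge2q^{\tau/2}(1-q^{N-\tau}).
\]
Together with \eqref{eq:upper}, this proves \eqref{eq:main}. The last sentence of the theorem follows from $1-q^{n_a}\le1-q^N$. \qed

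\begin{proof}[Proof of Corollary \ref{cor:count}(b) and (c)]
Put $\kappa=K/(m-2)$. For (b) we may assume $\kappa>\e$, and then $\tau=t/K$ is positive by (a). Write $q=\e^{-2\lambda}$. The function
\[
s\mapsto q^{s/2}(1-q^{N-s})=2q^{N/2}\sinh\bigl(\lambda(N-s)\bigr)
\]
is convex on $[0,N]$, so Theorem \ref{thm:main} and Jensen's inequality give
\[
\kappa\,\e^{-\lambda\tau}(1-q^{N-\tau})\le(1-q^N)\coth\lambda .
\]
By concavity $1-q^{N-\tau}\ge(1-\tau/N)(1-q^N)$, and also $\coth\lambda\le1+1/\lambda$. Choosing $\lambda=1/\tau$, we find $\kappa(1-\tau/N)\le\e(1+\tau)$. This says that
\[
\tau\ge\frac{N(\kappa-\e)}{\kappa+\e N},
\]
which is (b). If $\kappa\le16$, then (c) follows from (a). If $\kappa>16$, the last display gives $\tau\ge\min(\kappa,N)/(2+2\e)$, which implies (c).
\end{proof}

\subsection{Sharpness}\label{sec:examples}

Let $M=m-2\ge1$, let $\kappa=2r+1$ be an odd positive integer, and let $L$ be a large integer. Define $u(0)=L$, $v(0)=-L$ and
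\[
u(y)=u(y-1)-\kappa y,\qquad v(y)=v(y-1)-\kappa(M+1-y)\qquad(1\le y\le M).
\]
Take
\begin{align*}
T&=\{(x,y)\in\ZZ^2:\ 0\le y\le M,\ v(y)\le x\le u(y)\},\\
D&=\{[\kappa j+i:-1:0]:\ i,j\in\ZZ,\ 1\le j\le M,\ |i|\le r\},
\end{align*}
so that $K=\kappa M$. For $k=\kappa j+i$, the map $x+ky$ sends the rows of $T$ to intervals of integers, all containing $0$. Their right endpoints have increments $\kappa(j-y)+i$. So the two largest occur at $y=j-1$ and $y=j$, and they differ by $|i|$. In the same way, the two smallest left endpoints differ by $|i|$. Hence $t(z)=2|i|$, and
\[
t=2Mr(r+1)=\frac{K^2-M^2}{2M}.
\]
As $L\to\infty$, the left side of \eqref{eq:main} tends to $M\sum_{|i|\le r}q^{|i|}$, which tends to $M\frac{1+q}{1-q}$ as $r\to\infty$. For $r=1$, keeping all points of $D$ with $i=0$ and any number of the others gives $t=2(K-M)$ for each $K$ with $M\le K\le3M$.

\section{Proof of the theorems on curves}

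\subsection{Results that we quote}

\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item\label{t:rsz} (Raz, Sharir and de Zeeuw \cite[Theorem 6.1]{RSZ}.) Let $V_1,V_2,V_3$ be irreducible curves of degree at most $d$, not necessarily distinct, whose union $X$ is neither a line nor a cubic. If $A_i\subset V_i\setminus\Sing X$ have at most $n$ points each, then $A_1\times A_2\times A_3$ contains $O_d(n^{11/6})$ collinear triples of distinct points.

\item\label{t:sz} (Solymosi and de Zeeuw \cite[\S5]{SZ}.) Let $A\subset\CC$ have at most $n$ points, and put $s=d^2+1$. Any $L$ distinct irreducible curves of degree at most $d$ in $\CC^2$, none a horizontal or vertical line, have
\[
O_d\bigl(n^{\frac{2s}{2s-1}}L^{\frac{2s-2}{2s-1}}+n^2+L\bigr)
\]
incidences with $A\times A$.

\item\label{t:prrw} (Petridis, Roche-Newton, Rudnev and Warren \cite[Theorem 2.1]{PRRW}.) Let $P$ be a finite set of invertible maps $x\mapsto ax+b$ of $\CC$, with at most $M$ of the points $(a,b)$ on any line. Then $g_1^{-1}g_2=g_3^{-1}g_4$ has $O(M^{1/2}|P|^{5/2}+M|P|^2)$ solutions in $P$.

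\item\label{t:gt} (Green and Tao \cite[Proposition A.5]{GT}.) There is an absolute $c>0$ with the following property. Let $A,B,C$ be subsets of an abelian group, with sizes within $E$ of $h$, where $E\le ch$. If $a+b\in C$ for all but at most $Eh$ pairs $(a,b)\in A\times B$, then $A,B,C$ differ in at most $7E$ elements from cosets $x+H$, $y+H$, $x+y+H$ of a subgroup $H$.
\end{enumerate}

For fixed $c>0$ and large $n$, \ref{t:sz} implies that only $O_{c,d}(n)$ irreducible curves of degree at most $d$ contain $cn$ points of $A\times A$. The same holds when $A$ lies on an irreducible plane curve $V$ of bounded degree and we count curves in $V\times V$. Indeed, a generic projection of $V$ to a line is injective on $A$, and it maps boundedly many curves of $V\times V$ to any one curve. We refer to this consequence as \ref{t:sz} too.

We also use standard facts about constructible sets of bounded complexity. Their images, closures and irreducible components have bounded complexity, as does the locus over which a projection has infinite fibers. Such a set is either infinite or of bounded size.

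\subsection{Proof of Theorem \ref{thm:structure}}

\subsubsection*{Heavy curves}
Suppose that the theorem fails for some $d$ and $\eta$. Choose a counterexample $S_\nu$ for each $\varepsilon=1/\nu$, and fix a nonprincipal ultrafilter on the indices $\nu$. All objects below depend on $\nu$, which we suppress. Limits are taken along the ultrafilter, and statements are meant for almost all $\nu$. So $n\to\infty$ and $S$ has $o(n^2)$ ordinary lines. We write $f\gg g$ for $f\ge cg$ with a constant $c>0$. Implied constants never depend on $\nu$ or on individual points.

The \textit{density} of $A\subset S$ is $\delta(A)=\lim|A|/n$. An irreducible curve $V$, of degree bounded independently of $\nu$, is \textit{heavy} if $\delta(S\cap V)>0$. Two distinct heavy curves share $O(1)$ points. So the heavy curves can be listed in a finite or infinite sequence $V_1,V_2,\dots$, and their densities have a sum $\alpha\le1$. By hypothesis $\alpha>1/2$.

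Put $U_j=S\cap\bigcup_{i\le j}V_i$. For each $\nu$, let $j(\nu)$ be the largest $j\le\nu$ with $|U_j|\le(\alpha+1/j)n$, and let $U=U_{j(\nu)}$. Every fixed $j$ satisfies this inequality for almost all $\nu$. Hence $U$ contains every fixed $U_j$, and $\delta(U)=\alpha$. The remainder $Z=S\setminus U$ is disjoint from each heavy curve, and it has $o(n)$ points on every curve of bounded degree.

\subsubsection*{The remainder is negligible}

\begin{lemma}\label{lem:rich}
Let $V,W$ be heavy curves that are not one and the same line. Then $(S\cap V)\times(S\cap W)\times Z$ contains $o(n^2)$ collinear triples of distinct points.
\end{lemma}

\begin{proof}
Suppose that there are $\gg n^2$ such triples. By symmetry, we may assume either that $V$ and $W$ are both lines or that $W$ is not a line. Write $xy$ for the line through $x$ and $y$, and put $A=S\cap V$.

By the Cauchy-Schwarz inequality, there are $\gg n^3$ tuples $(x,x',y,z,z')$ in which both $(x,y,z)$ and $(x',y,z')$ are among the triples. A line through a point of $Z$ meets $V\cup W$ in $O(1)$ points. So once $z$ and $z'$ are fixed, any one of $x,x',y$ determines the other two up to $O(1)$ choices. It follows that $\gg n^2$ pairs $(z,z')$ with $z\ne z'$ each occur in $\gg n$ tuples.

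For such a pair, consider
\[
\{(x,x')\in V\times V:\ z\in xy\text{ and }z'\in x'y\text{ for some }y\in W\setminus\{x,x'\}\}.
\]
This set has bounded complexity, and both of its projections to $V$ have bounded fibers. Its closure therefore has an irreducible component $\Gamma(z,z')$, a curve of bounded degree, that contains $(x,x')$ for $\gg n$ of the tuples. Neither projection is constant on this curve. It is not the diagonal, because $x=x'$ forces $x\in zz'$. Each $\Gamma(z,z')$ contains $\gg n$ points of $A\times A$, so by \ref{t:sz} only $O(n)$ different curves occur.

\textit{Case 1: $V$ and $W$ are lines.} Choose an affine chart that contains $Z$, in which $V$ and $W$ are the horizontal lines at heights $0$ and $1$. Projection from $z=(a,b)$ maps $V$ to $W$ by
\[
g_z(x)=(1-1/b)x+a/b,
\]
and $\Gamma(z,z')$ is the graph of $g_{z'}^{-1}g_z$. Thus $\gg n^2$ of these quotients take only $O(n)$ values. By Cauchy-Schwarz, the maps $g_z$ give $\gg n^3$ solutions of the equation in \ref{t:prrw}. Hence $\gg n$ of the points $(1-1/b,a/b)$ are collinear. These points are a projective image of $Z$, so $Z$ has $\gg n$ points on a line, a contradiction.

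\textit{Case 2: $W$ is not a line.} Some curve $\Gamma$ equals $\Gamma(z,z')$ for $\gg n$ pairs. Let
\[
Y=\{(x,x',y):\ (x,x')\in\Gamma,\ y\in W\setminus\{x,x'\}\},
\]
an irreducible surface. Define maps from $Y$ to the dual plane by $\pi(x,x',y)=xy$ and $\pi'(x,x',y)=x'y$. Their fibers over lines other than $V$ are finite, so both maps are dominant. For $z\notin V\cup W$, the set $Y_z=\{u\in Y:z\in\pi(u)\}$ has dimension at most one and bounded complexity.

Call $z'\notin V\cup W$ a \textit{partner} of $z$ if $z'\in\pi'(u)$ for infinitely many $u\in Y_z$. In each of our $\gg n$ pairs, $z'$ is a partner of $z$, since the relevant set of $u$ has bounded complexity and $\gg n$ elements. If $z'$ is a partner of $z$, then $\pi'$ maps some component of $Y_z$ to an infinite set of lines through $z'$, and this component determines $z'$. So each $z$ has $O(1)$ partners, and $\gg n$ points of $Z$ have a partner.

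The set of all points with a partner is constructible of bounded complexity. It cannot lie on a curve, because it would then lie on one of bounded degree, and that curve would contain $\gg n$ points of $Z$. Hence it contains a nonempty Zariski open set.

Now fix $\nu$. By Bertini's irreducibility theorem \cite[Theorem 3.3.1]{L}, applied to the dominant map $\pi$, the curve $Y_z$ is irreducible for general $z$. Thus for general $z$, the map $\pi'$ sends all of $Y_z$ into a line of the dual plane. Choose a smooth point $u_0\in Y$ at which $\pi$ and $\pi'$ are local biholomorphisms, and define $\phi=\pi'\circ\pi^{-1}$ on a small ball about $\pi(u_0)$. Then $\phi$ maps the intersection of this ball with a general line into a line. By continuity it does so for every line.

A local biholomorphism with this property is projective, by the local form of the fundamental theorem of projective geometry \cite{Sh}. So there is a projective transformation $g$ of $\CP^2$ with $g(xy)=x'y$ for all $(x,x',y)$ near $u_0$. Fixing $y$ and varying $(x,x')$ shows that $g(y)=y$. Hence $g$ fixes an open piece of $W$ pointwise. This piece contains four points in general position, so $g$ is the identity. Then $x,x',y$ are collinear for all triples near $u_0$, and varying $y$ gives $x=x'$. So $\Gamma$ is the diagonal, a contradiction.
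\end{proof}

\begin{lemma}\label{lem:alpha}
We have $\alpha=1$.
\end{lemma}

\begin{proof}
We first show that only $o(n^2)$ pairs $(x,z)\in U\times Z$ span a line containing a second point $y$ of $U$. Fix $j\le j'$, and let $d_j$ be the degree of $\bigcup_{i\le j}V_i$. There are three kinds of such pairs.
\begin{itemize}
\item At most $(\alpha-\delta(U_j)+o(1))n^2$ have $x\notin U_j$.
\item At most $d_j(\alpha-\delta(U_{j'})+o(1))n^2$ have $x\in U_j$ and $y\notin U_{j'}$, because the line $yz$ contains at most $d_j$ points of $U_j$.
\item Only $o(n^2)$ have $x,y\in U_{j'}$. This is Lemma \ref{lem:rich}; note that $xy$ is not a heavy line, since it contains $z$.
\end{itemize}
Letting first $j'$ and then $j$ tend to infinity proves the claim.

There are $o(n^2)$ ordinary lines. So all but $o(n^2)$ pairs in $U\times Z$ lie on a line with exactly one point of $U$ and $\mu\ge2$ points of $Z$. Such a line carries $\mu$ of these pairs, and $\mu(\mu-1)\ge\mu$ ordered pairs of distinct points of $Z$. Hence $\alpha(1-\alpha)\le(1-\alpha)^2$. Since $\alpha>1/2$, this forces $\alpha=1$.
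\end{proof}

\subsubsection*{Cubics through two heavy curves}

\begin{lemma}\label{lem:cubic}
Let $V,W$ be heavy curves that are not one and the same line, and let $Q\subset S\cap V$ have positive density. There is a heavy curve $W'$ such that $X=V\cup W\cup W'$ is a cubic, each component occurs among $V,W,W'$ as many times as its degree, and $Q\times(S\cap W)\times(S\cap W')$ contains $\gg n^2$ collinear triples of distinct smooth points of $X$.
\end{lemma}

\begin{proof}
There are $\gg n^2$ pairs of distinct points $(x,y)\in Q\times(S\cap W)$ whose line is not ordinary and is neither $V$ nor $W$. For each pair, choose a third point $w\in S$ on its line. Any given $w$ is chosen at most $(\deg V)n$ times. By Lemma \ref{lem:alpha}, for a large fixed $j$ at least half of the pairs have $w\in U_j$. So $\gg n^2$ of them have $w$ on a single heavy curve $W'$.

Discard the $O(n)$ triples that contain a singular point of $X$. As $X$ is not a line, \ref{t:rsz} shows that it is a cubic. The line of a remaining triple is not a component of $X$, and it meets $X$ in three distinct smooth points. B\'ezout's theorem then gives the statement about multiplicities.
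\end{proof}

Let $V$ be a heavy line or conic, identified with $\CP^1$. For $\Sigma\subset V$ with one or two points, let $G_\Sigma$ be the group consisting of the identity and the M\"obius maps whose fixed set is exactly $\Sigma$. It is the group of translations of $V\setminus\Sigma\cong\CC$ or $\CC^\times$.

\begin{definition}
A set $Q\subset S\cap V$ is \textit{$\Sigma$-structured} if there is a set $P\subset G_\Sigma$ of size $O(n)$ such that every $x\in Q$ has $gx\in S$ for $\gg n$ elements $g\in P$.
\end{definition}

Subsets of a $\Sigma$-structured set are $\Sigma$-structured. The next lemma is a sum-product statement; it takes the place of the lemma on intersections of grids in \cite{C2}.

\begin{lemma}\label{lem:groups}
Let $V$ be a heavy line or conic.
\begin{enumerate}[label=(\alph*)]
\item In Lemma \ref{lem:cubic}, the set $Q$ has a subset of positive density that is $\Sigma$-structured for $\Sigma=V\cap\Sing X$.
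\item If $\Sigma\ne\Sigma'$, no set of positive density is both $\Sigma$-structured and $\Sigma'$-structured.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that $\Sigma$ has one or two points, and that the map $\rho$ for $X$ identifies $G_\Sigma$ with the translations of $G$. In these coordinates, the triples of Lemma \ref{lem:cubic} are $\gg n^2$ solutions of $x+y+w=0$, with each variable in a set of size at most $n$. Let $r(g)$ count the pairs of points of $Q\setminus\Sigma$ with difference $g$. Two applications of Cauchy-Schwarz give $\sum_g r(g)^2\gg n^3$, while $r(g)\le n$ and $\sum_g r(g)\le n^2$. So for a small constant $c>0$, the set $P=\{g:r(g)\ge cn\}$ has size $O(n)$ and satisfies $\sum_{g\in P}r(g)\gg n^2$. Hence $\gg n$ points of $Q$ are each moved into $Q$ by $\gg n$ elements of $P$.

For (b), suppose that $Q$ is such a set, with witnesses $P$ and $P'$, and put $A=S\cap V$. There are $\gg n^3$ triples $(x,g,g')\in Q\times P\times P'$ with $gx,g'x\in A$. Each of the $O(n^2)$ pairs $(g,g')$ occurs in at most $n$ triples. So for $\gg n^2$ pairs, the graph of $g'g^{-1}$ contains $\gg n$ points of $A\times A$. These graphs are distinct, because $G_\Sigma\cap G_{\Sigma'}$ is trivial. This contradicts \ref{t:sz}.
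\end{proof}

\subsubsection*{The heavy curves form a line or a cubic}

\begin{lemma}\label{lem:classify}
The heavy curves are either a single line or the components of a cubic.
\end{lemma}

\begin{proof}
If a heavy curve has degree at least three, then Lemma \ref{lem:cubic} shows that it is a cubic and that it is the only heavy curve.

Suppose that a conic $V$ is heavy. By Lemma \ref{lem:cubic}, there is another heavy curve, and all the others are lines. Suppose that there are two of them, $W_1$ and $W_2$. Apply Lemma \ref{lem:groups}(a) to $Q=S\cap V$ with $W=W_1$, and then to the resulting subset with $W=W_2$. We obtain a set of positive density that is structured for both $V\cap W_1$ and $V\cap W_2$. These two sets are different, contrary to Lemma \ref{lem:groups}(b).

From now on all heavy curves are lines. Suppose that three of them form a triangle. A fourth would meet some side $V$ away from the vertices. Then $V$ would meet three heavy lines $W_1,W_2,W_3$ in three distinct points. Three successive applications of Lemma \ref{lem:groups}(a) would give a set of positive density that is $\Sigma_i$-structured for $i=1,2,3$, with $V\cap W_i\subset\Sigma_i$. Since $|\Sigma_i|\le2$, the $\Sigma_i$ are not all equal, which again contradicts Lemma \ref{lem:groups}(b).

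It remains to exclude the case of two or more heavy lines, possibly infinitely many, all through one point $p$. Let $\ell=V_1$ have density $\beta$, so $0<\beta<1$. By Lemma \ref{lem:alpha}, we can fix $j$ with $2(1-\delta(U_j))<\beta$. Cover $S$ by lines through $p$, and apply Theorem \ref{thm:main} with $q=\e^{-\lambda/n}$, where $\lambda>0$ is fixed.

Here $K=(\beta+o(1))n$ and $N=(1-\beta+o(1))n$. All but $o(n)$ points $z\in D$ have $t(z)=o(n)$, and every term on the left of \eqref{eq:main} is nonnegative. On the right, use $1-q^{n_a}\le1$ for the lines $V_2,\dots,V_j$, and $1-q^{n_a}\le\lambda n_a/n$ for the other lines. Dividing by $n$ and passing to the limit gives
\[
\beta\bigl(1-\e^{-\lambda(1-\beta)}\bigr)\le\frac2\lambda\Bigl(j+\lambda\bigl(1-\delta(U_j)\bigr)\Bigr).
\]
As $\lambda\to\infty$, this contradicts the choice of $j$.
\end{proof}

\subsubsection*{Finding the coset}
If the only heavy curve is a line, then it contains all but $o(n)$ points of $S$, contrary to the choice of $S$. So the heavy curves form a cubic $X$, and all but $o(n)$ points of $S$ are smooth points of $X$. In the notation of the introduction, put $A_i=\rho(S\cap W_i^*)$. Each $A_i$ has $\gg n$ elements.

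Let $\{i,j,k\}=\{1,2,3\}$. Distinct points $x\in S\cap W_i^*$ and $y\in S\cap W_j^*$ never span a component of $X$, so each point of the plane lies on the lines of only $O(n)$ such pairs. Hence, for all but $o(n^2)$ pairs, the line $xy$ contains a third point of $S\setminus\Sing X$ that lies on $X$. That point is on $W_k^*$, and so $-\rho(x)-\rho(y)\in A_k$. Fixing a typical $x$, we find $|A_j|\le|A_k|+o(n)$. Thus the three sets have the same size up to $o(n)$.

Now \ref{t:gt}, applied to $A_1,A_2,-A_3$, gives a finite subgroup $H$ and elements with $x_1+x_2+x_3=0$ such that $|A_i\triangle(x_i+H)|=o(n)$. If $W_i=W_j$, the corresponding cosets overlap, so they are equal. Hence $S$ differs from a cubic coset in $o(n)$ points. This contradiction proves Theorem \ref{thm:structure}. \qed

\begin{remark}
The hypothesis that more than half of the points lie on a curve was used only in the last line of the proof of Lemma \ref{lem:alpha}.
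\end{remark}

\subsection{Proof of Theorem \ref{thm:dirac}}

We may assume that $\eta\le1/2$ and that $S$ has fewer than $n/2$ ordinary lines. Apply Theorem \ref{thm:structure} with $\eta'=\eta/100$ in place of $\eta$. It gives a set $F$ with $j=|S\triangle F|\le\eta'n$. We call the points of $S\triangle F$ \textit{changed}.

If $F$ is collinear, then a point of $S$ off its line lies on at least $(1-2\eta')n$ ordinary lines, and (iii) holds. So let $F$ be a coset on a cubic $X$. Since $\CC$ has no nontrivial finite subgroup, $X$ is a smooth or nodal cubic, a conic with a secant line, or a triangle.

Suppose that $X$ is not a triangle, and let $x\in F$ lie on the component that is not a line. The tangent at $x$ meets $X$ again at a point with parameter $-2\rho(x)$, and this point belongs to $F$. The tangent is therefore ordinary for $F$, unless $x$ is one of at most nine flexes. This gives at least $|F|/2$ distinct ordinary lines of $F$. Each changed point lies on at most six of these tangents. So $S$ has at least $|F|/2-6j\ge(\frac12-\eta)n$ ordinary lines.

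Suppose finally that $X$ is a triangle, which we take to be the coordinate triangle. The points $[0:1:-a]$, $[-b:0:1]$, $[1:-c:0]$ are collinear exactly when $abc=1$. After a diagonal change of coordinates, $F$ is therefore the configuration \eqref{eq:fermat}, with $h=|H|$. Call a line \textit{triple} if it is spanned by $F$ and is not a side. The triple lines are $\zeta x_0+\zeta'x_1+x_2=0$, where $\zeta^h=\zeta'^h=1$.

For a changed point $w$, let $\mathcal L_w$ be the set of lines through $w$ that are ordinary for $F\triangle\{w\}$.
\begin{itemize}
\item If $w\in F$, these are the $h$ triple lines through $w$.
\item If $w$ is a vertex, these are the $h$ lines joining it to the points of $F$ on the opposite side.
\item If $w\notin F$ is any other point of a side, then no triple line contains it, and $|\mathcal L_w|=2h$.
\item If $w\notin X$, then at most two triple lines contain it, because two distinct circles meet at most twice. So $|\mathcal L_w|\ge3h-6\ge2h$.
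\end{itemize}
If $j=0$ we have (i). If $j=1$, this list gives (ii) or (iii). If $j\ge2$, then each other changed point lies on at most one line of $\mathcal L_w$. So at least $h-j+1$ lines of $\mathcal L_w$ contain no other changed point, and these are ordinary for $S$. Two choices of $w$ give $2(h-j+1)\ge n/2$ distinct ordinary lines, and (iii) holds. \qed

\section{Conclusion}

Theorem \ref{thm:main} controls the ordinary lines that meet one member of a concurrent family, and it is sharp for every value of its parameter. Theorems \ref{thm:structure} and \ref{thm:dirac} carry the real theory over to complex sets with a majority of their points on a curve. There are three natural statements that we have not been able to prove.

The first concerns the factor $\e/2$ between Corollary \ref{cor:count}(b) and the examples of \S\ref{sec:examples}. We expect the examples to be extremal.

\begin{conjecture}
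If $m\ge3$ and $N$ is sufficiently large in terms of $K$, then $t\ge\bigl(K^2-(m-2)^2\bigr)/\bigl(2(m-2)\bigr)$.
\end{conjecture}

The second asks for the right bound on the total number of points. Like Theorem \ref{thm:cohen1}, our inequality treats one line at a time, and for a Sylvester-Gallai configuration it gives only $n\le m(m-2)+1$.

\begin{conjecture}
A Sylvester-Gallai configuration on $m$ concurrent lines has at most $3(m-1)$ points.
\end{conjecture}

A Fermat configuration attains this bound when the common point belongs to it. Even a bound of $o(m^2)$ seems to need an argument that compares different lines of the family.

\begin{conjecture}
Theorems \ref{thm:structure} and \ref{thm:dirac} hold without any hypothesis about curves.
\end{conjecture}

This would imply the folklore conjecture mentioned in the introduction. A first step would be to replace one half by an arbitrary positive proportion. By the proof of Lemma \ref{lem:alpha}, it would suffice to show that there are $o(n^2)$ collinear triples with one point on a heavy curve and two points in the remainder $Z$.

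\end{document}
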